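\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\bridge}{bridge}
\DeclareMathOperator{\braid}{braid}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}

\begin{document}

\title{Hyperbolic covering knots with prescribed bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a knot and let $b\ge 3$ exceed its bridge number. There are hyperbolic knots of bridge number exactly $b$ and arbitrarily large volume that are ribbon concordant to $k$, have the Alexander invariant of $k$, and have groups mapping onto the group of $k$ with meridian and longitude preserved. Everything but the concordance also holds when $b\ge3$ equals the bridge number of $k$. In that case we obtain a ribbon concordance if $b$ is also the braid index of $k$, and a topological concordance if $b\ge4$.
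\end{abstract}

\maketitle

\section{Introduction}

An epimorphism of knot groups suggests that one knot is more complicated than another, and it is natural to ask which measures of complexity are really forced to grow. Silver and Whitten \cite{SW} proved that every knot $k$ is covered by hyperbolic knots $\tilde k$ of arbitrarily large volume, in the sense that the group of $\tilde k$ maps onto that of $k$ with meridian and longitude preserved. Their knots are ribbon concordant to $k$ and share its Alexander invariant. Kawauchi's imitation theory \cite{Kaw1,Kaw2} gives many of the same conclusions, and also preserves every quotient of the knot group by a term of its derived series. Myers \cite{Myers} later found covering knots of large volume that preserve the concordance class of a Seifert surface. Kalfagianni \cite{Kal} constructed knots of large volume whose Alexander polynomial and low-order finite type invariants are trivial.

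In \cite{SW} the volume comes from an epimorphism onto the group of a connected sum of many knots, so the bridge number of $\tilde k$ necessarily tends to infinity \cite{Wei}. To our knowledge, none of the other results above bounds the bridge number. We show that the whole Silver--Whitten theorem holds with any prescribed bridge number $b\ge3$ greater than that of $k$. In particular, one extra bridge suffices for every nontrivial knot, and for $2$-bridge knots it is needed. If $k$ has at least three bridges, the extra bridge is used only for the ribbon concordance (see Theorem \ref{main}).

The closest results with control of the bridge number are the following. Ohtsuki, Riley and Sakuma \cite{ORS} constructed epimorphisms between $2$-bridge knot groups. Blair, Campisi, Johnson, Taylor and Tomova \cite{BCJTT} showed that one crossing change turns $k$ into a knot of large bridge distance and of any bridge number $b\ge3$ not less than that of $k$. Their theorem does not concern groups, Alexander invariants or concordance. Knots of fixed bridge number and large volume appear in \cite{PZ}.

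\section{Statement of results}

Knots are oriented and lie in $S^3$. We write $E(k)$ for the exterior of $k$, $\pi k$ for its fundamental group, $\bridge(k)$ for the bridge number and $\braid(k)$ for the braid index. Recall that $\bridge(k)\le\braid(k)$.

\begin{defn}
Following \cite{SW}, we write $\tilde k\succeq_1 k$ if some epimorphism $\pi\tilde k\to\pi k$ carries a meridian-longitude pair of $\tilde k$ to one of $k$.
\end{defn}

The knot $\tilde k$ is {\it ribbon concordant} to $k$ if there is a smooth concordance which, read from $\tilde k$ to $k$, has saddles and deaths but no births \cite{Gor}. A {\it topological concordance} is a locally flat one. The {\it Alexander invariant} is the first homology module of the infinite cyclic cover of the exterior. The {\it distance} of a bridge sphere is the least distance, in the curve graph of the punctured sphere, between boundaries of compressing disks on its two sides.

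\begin{thm}\label{main}
Let $k$ be a knot, let $b\ge\max\{3,\bridge(k)\}$, and let $N$ be a positive integer. There is a hyperbolic knot $\tilde k$ with $\bridge(\tilde k)=b$ such that:
\begin{itemize}
\item[\rm(i)] $\tilde k\succeq_1k$, by an epimorphism induced by a proper degree-one map $E(\tilde k)\to E(k)$.
\item[\rm(ii)] The kernel of this epimorphism is perfect. In particular, $\tilde k$ has the Alexander invariant of $k$.
\item[\rm(iii)] $\tilde k$ has volume greater than $N$, and a $b$-bridge sphere of distance greater than $N$.
\item[\rm(iv)] If $b>\bridge(k)$ or $b=\braid(k)$, then $\tilde k$ is ribbon concordant to $k$. When $b>\bridge(k)$, the concordance has a single saddle.
\item[\rm(v)] In the remaining case $b=\bridge(k)<\braid(k)$, the knot $\tilde k$ differs from $k$ by one crossing change, and it is topologically concordant to $k$ if $b\ge4$.
\item[\rm(vi)] All finite type invariants of order at most $N$ agree on $\tilde k$ and $k$.
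\end{itemize}
\end{thm}

We do not know whether a ribbon concordance can always be arranged in case (v), or a topological concordance when $b=3$ there. Large distance forces large genus \cite{BS}, so Theorem \ref{main} complements the theorem of \cite{Myers} and does not contain it.

The next corollary describes the sharpness of the range of $b$. The {\it meridional rank} of $k$ is the least number of meridians that generate $\pi k$.

\begin{cor}\label{sharp}
Suppose that $\bridge(k)\le3$, or that $\bridge(k)$ equals the meridional rank of $k$. Hyperbolic knots $\tilde k\succeq_1k$ with bridge number $b$, the Alexander invariant of $k$ and arbitrarily large volume exist if and only if $b\ge\max\{3,\bridge(k)\}$. If $k$ is a $2$-bridge knot, a closed $3$-braid or a torus knot, the same is true when $\tilde k$ is also required to be ribbon concordant to $k$.
\end{cor}

\begin{cor}\label{alex}
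Every Alexander polynomial of a knot is that of hyperbolic $3$-bridge knots of arbitrarily large volume.
\end{cor}

\section{Proof of Theorem \ref{main}}

We will cut $k$ along a $b$-bridge sphere and reglue by a commutator $[\psi,h]=\psi h\psi^{-1}h^{-1}$. This adds no bridges. The factor $h$ is responsible for the ribbon concordance. The factor $\psi$ is a product of high powers of Dehn twists about curves that are null-homotopic in $E(k)$, arranged so that it acts trivially on the homology of a covering surface. This gives (i) and (ii). The main task is to find such curves far from the compressing disks on both sides of the sphere. Together with $k$ they then form a hyperbolic link, and as in \cite{SW} we finish with Thurston's surgery theorem. Regluing by twists about disks on both sides is the mechanism of \cite{ORS}; see also \cite{OS}. Surgery on a stack of curves is used to create volume in \cite{Baker}.

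Let $S$ be an oriented sphere with $2b$ marked points, let $F$ be the complement of small open disks about them, and put $\Pi=\pi_1F$. A {\it curve} is a simple loop in $F$, up to isotopy, with at least two marked points on each side. Two curves {\it cross} if they cannot be made disjoint. We write $d$ for distance in the curve graph and $\tau_c$ for the Dehn twist about $c$. Mapping classes preserve the orientation and the set of marked points, and are {\it pure} if they fix each marked point.

A {\it tangle} $W$ will mean a ball containing $b$ trivial arcs, with its boundary identified with the marked sphere $S$. The exterior $H_W$ of the arcs is a handlebody whose boundary consists of $F$ and $b$ annuli. Let $K_W$ be the kernel of the surjection $\Pi\to\pi_1H_W$, and let $\D(W)$ be the set of curves that bound disks in $H_W$. No component of $\partial F$ bounds a disk in $H_W$. A curve {\it busts} $W$ if it crosses every curve of $\D(W)$. Changing the identification by a mapping class $g$ gives a tangle $gW$, with $K_{gW}=g(K_W)$ and $\D(gW)=g\D(W)$.

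Two tangles, placed above and below $S$, form a link $U\cup V$ with group $\Pi/K_UK_V$. The link $gU\cup gV$ is the same. Given a decomposition $k=U\cup V$, put $K=K_UK_V$, so that $\pi k=\Pi/K$. Let $\G$ be the group of mapping classes that preserve $K$. Call a curve {\it null} if it is null-homotopic in $E(k)$. The group $\G$ permutes the null curves. It also contains the twist about each of them, since such a twist induces the identity on $\Pi/K$.

\begin{lem}\label{h}
There are a decomposition $k=U\cup V$ and an element $h\in\G$ of infinite order fixing a curve $e$, such that for every pure $\psi$ the knot $k_\psi=U\cup[\psi,h]V$ has the following property.
\begin{itemize}
\item[\rm(a)] If $b>\bridge(k)$, it is ribbon concordant to $k$ with one saddle.
\item[\rm(b)] If $b=\bridge(k)=\braid(k)$, it is ribbon concordant to $k$.
\item[\rm(c)] If $b=\bridge(k)<\braid(k)$, it is obtained from $k$ by one crossing change.
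\end{itemize}
\end{lem}

\begin{proof}
We write $V_0=h^{-1}V$, so that $k_\psi=U\cup\psi h\psi^{-1}V_0$.

(a) Put $k$ in $(b-1)$-bridge position. Beside a point $p_1$ of $k\cap S$, add a small round circle $o$ meeting $S$ in points $p_2,p_3$. Let $U\cup V_0$ be the resulting decomposition of the split link $k\sqcup o$. Let $h$ be the half twist about a short arc $\alpha$ from $p_1$ to $p_2$, let $e$ be the curve surrounding $\alpha$, and put $V=hV_0$. Then $U\cup V=k$.

Choose standard generators $\xi_i$ of $\Pi$, encircling the marked points, so that $\xi_2\xi_3\in K_U\cap K_{V_0}$, $h(\xi_1)=\xi_1\xi_2\xi_1^{-1}$, $h(\xi_2)=\xi_1$, and $h$ fixes the others. Then $K$ contains both $\xi_2\xi_3$ and $h(\xi_2\xi_3)=\xi_1\xi_3$. Hence $\xi_1\equiv\xi_2$ modulo $K$. It follows that $h(\xi)\equiv\xi$ for all $\xi\in\Pi$, and so $h\in\G$.

Regluing by the half twist about an arc amounts to attaching a half-twisted band along that arc. Now $\psi h\psi^{-1}$ is the half twist about $\psi(\alpha)$, which also joins $p_1$ to $p_2$. Thus $k_\psi$ is a band sum of $k$ and the split unknot $o$. One saddle and one death lead from it to $k$.

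(b) Let $U=V_0$ consist of $b$ vertical arcs in $D^2\times[0,1]$. Divide $S$ into a disk $D_1$ containing their upper ends and a disk $D_0$ containing their lower ends. Write $k$ as the closure of a $b$-braid $\beta$. Let $h$ be the mapping class supported in $D_1$ that inserts $\beta$ there, so that $k=U\cup hU$. It fixes $e=\partial D_1$. It has infinite order, because $\beta\ne1$ and the braid group of $D_1$ is torsion-free and injects into the mapping class group.

The group $\Pi$ is generated by the loops $\xi$ in $F\cap D_1$ and their copies $\bar\xi$ in $F\cap D_0$. We have $h(\bar\xi)=\bar\xi$. Also $\xi\equiv\bar\xi$ modulo $K_U$, and $h(\xi)\equiv\bar\xi$ modulo $K_{hU}$. So again $h\in\G$.

Put $W=\psi^{-1}U$, so that $k_\psi=W\cup hW$. As $\psi$ is pure, each strand of $W$ joins $D_0$ to $D_1$. We may therefore regard $W$ as a string link in $D^2\times[0,1]$, on which height is a Morse function. For $0\le t<1$, let $\sigma_t$ be the union of the part of $W$ above height $t$ with its reflection in that level. Then $k_\psi$ is the closure of $\beta\sigma_0$, and $\sigma_t$ is the trivial braid for $t$ near $1$.

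We now use the familiar argument that a symmetric union is ribbon. When $t$ passes a local minimum of a strand, $\sigma_t$ undergoes a saddle move. When it passes a local maximum, a small circle dies. There are no births. Each strand traces out a disk, namely two copies of the region under the graph of its height function, glued along the graph. After we multiply by $\beta$ and take closures, these disks form an annulus from $k_\psi$ to $k$.

(c) Take any $b$-bridge decomposition. Let $e\in\D(V)$ surround the two ends of one strand, and let $h=\tau_e$. Since $h$ extends over $V$, we have $V_0=V$ and $k_\psi=U\cup\tau_{\psi(e)}V$. The curve $\psi(e)$ surrounds two marked points, and a full twist on two strands is a crossing change.
\end{proof}

We fix $U$, $V$, $h$, $e$ and $V_0=h^{-1}V$ from now on. Let $K'=[K,K]$, and let $\I$ be the kernel of the homomorphism $\G\to\operatorname{Out}(\Pi/K')$. We find elements of $\I$ by the device that produces elements of the kernel of the Burau representation \cite{Big}.

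\begin{lem}\label{comm}
If $x,y\in\D(U)$, then $\I$ contains the commutator subgroup of $\langle\tau_x,\tau_y\rangle$.
\end{lem}

\begin{proof}
Choose a basepoint $*$ away from $x$ and $y$, and let $p\colon\hat F\to F$ be the covering that corresponds to $K$. All lifts $\hat x$ of $x$ are closed. So $\tau_x$ lifts to the simultaneous twist about all of them. This fixes $p^{-1}(*)$, and acts on $H_1(\hat F,p^{-1}(*))$ by
\[
u\longmapsto u+\sum_{\hat x}(u\cdot\hat x)\,\hat x ,
\]
where the sum has finitely many nonzero terms. The same holds for $y$. Since $K_U\subset K$, the surface $\hat F$ lies in the boundary of a covering space of $H_U$, and there every $\hat x$ and $\hat y$ bounds a disk. Thus $\hat x\cdot\hat y=0$ for all lifts, and the two actions commute.

An element of $\Pi$ is determined modulo $K'$ by the class of its based lift in $H_1(\hat F,p^{-1}(*))$, because $K/K'=H_1(\hat F)$ injects into that group. Hence the commutator subgroup acts trivially on $\Pi/K'$.
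\end{proof}

We need some standard facts about the curve graph. It is hyperbolic, and orbits of pseudo-Anosov maps leave every bounded set \cite{MM1}. If $u$ and $v$ cross $c$, let $d_c(u,v)$ be the diameter of the union of their projections to the annulus about $c$. This satisfies the triangle inequality, and $d_c(u,\tau_c^nv)\to\infty$ as $|n|\to\infty$. There is a constant $C>0$ with the following two properties.
\begin{itemize}
\item[(P1)] If $d_c(u,v)>C$, then $u$ crosses $v$, and every geodesic from $u$ to $v$ passes within distance $1$ of $c$ \cite{MM2}.
\item[(P2)] If $u,c,c'$ cross pairwise and $d_c(u,c')>C$, then $d_{c'}(u,c)\le C$ \cite{Beh}.
\end{itemize}

\begin{lem}\label{annulus}
If $c$ busts a tangle $W$, then $d_c$ is bounded on $\D(W)$.
\end{lem}

\begin{proof}
Masur and Schleimer \cite[Theorem 10.1]{MS} prove that if a curve on the boundary of a handlebody meets every essential disk, then the essential disks have bounded projection to its annulus. We reduce to their theorem.

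Let $A_1,\dots,A_b\subset\partial H_W$ be the annuli around the strands. Attach a solid torus $Z_i$ to each $A_i$, along an annulus that winds twice around $Z_i$. The manifold $H_W$ is a boundary connected sum of solid tori in which the $A_i$ are longitudinal, so the result is a handlebody $H$. The surface $F$ is incompressible in $\partial H$, and $d_c$ may be computed in either surface. It is therefore enough to show that $c$ meets every essential disk of $H$.

Suppose not. Among essential disks missing $c$, choose $D$ to meet $\bigcup A_i$ minimally. The $A_i$ are incompressible, so the usual surgeries on $D$ show that every component of the intersection is a spanning arc of some $A_i$. If there are none, then $D$ lies in $H_W$, since $\partial Z_i\setminus A_i$ is incompressible in $Z_i$. This contradicts the hypothesis. Otherwise an outermost arc cuts off a disk $D'\subset D$ that meets the core of some $A_i$ once. That core winds twice around $Z_i$, so $D'\subset H_W$. The frontier in $H_W$ of a neighborhood of $D'\cup A_i$ is then a disk whose boundary lies in $\D(W)$ and misses $c$, again a contradiction.
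\end{proof}

The next lemma uses the fact that $k$ is connected.

\begin{lem}\label{bust}
Each of $U$, $V$ and $V_0$ is busted by some null curve.
\end{lem}

\begin{proof}
It suffices to treat $U$. The case of $V$ is symmetric, and applying $h^{-1}\in\G$ then settles $V_0$.

Let $t_1,\dots,t_b$ be the strands of $U$ and $B$ its ball. Consider arcs $\alpha\subset S$ that join the ends of $t_1$ and otherwise miss the marked points. For $j\ge2$, let $\lambda_j(\alpha)$ be the class of the loop $\alpha\cup t_1$ in $H_1(B\setminus t_j)\cong\mathbb Z$. If $\alpha_0$ cobounds a bridge disk with $t_1$, then every $\lambda_j(\alpha_0)$ is zero.

Deleting $t_1$ and $t_j$ from $k$ leaves two arcs, and so divides the strands of $V$ into two nonempty sets. Choose $z_j\in\D(V)$ bounding a disk that separates these sets. Then $z_j$ separates the two ends of $t_1$ and the two ends of $t_j$, but not the ends of any other $t_i$. Thus $\alpha\cdot z_j=\pm1$ for every $\alpha$. For $i\ge 2$, the class of $z_j$ in $H_1(B\setminus t_i)$ is $\pm1$ if $i=j$ and is zero otherwise. Consequently $\tau_{z_j}$ changes $\lambda_j$ by $\pm1$ and leaves the other $\lambda_i$ alone. The arc
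\[
\alpha=\tau_{z_2}\cdots\tau_{z_b}(\alpha_0)
\]
therefore has $\lambda_j(\alpha)=\pm1$ for every $j\ge2$.

The curve $c$ surrounding $\alpha$ is null, being the image of a curve of $\D(U)$ under an element of $\G$. If some curve of $\D(U)$ did not cross $c$, it would bound a disk in $H_U$ missing $\alpha$. This disk would separate $\alpha\cup t_1$ from some $t_j$ in $B$, giving $\lambda_j(\alpha)=0$. Hence $c$ busts $U$.
\end{proof}

Choose disjoint bridge disks for the strands of $U$, and let $s_1,\dots,s_b\in\D(U)$ surround the arcs in which they meet $S$. These curves cobound a $b$-holed sphere $Q\subset F$. Every curve in $Q$ is null-homotopic in $H_U$, and so belongs to $\D(U)$.

\begin{lem}\label{far}
For every curve $x$ and every $\Lambda>0$, there is $f\in\G$ with
\[
d\bigl(fx,\D(U)\cup\D(V_0)\bigr)\ge\Lambda
\qquad\text{and}\qquad
d(fx,hfx)\ge\Lambda .
\]
\end{lem}

\begin{proof}
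Let $c_U$ and $c_0$ be null curves that bust $U$ and $V_0$, respectively. A curve crossing none of the $s_i$ lies in $Q$, and therefore crosses $c_U$. So $s_1,\dots,s_b,c_U$ fill $F$, and $\theta=\tau_{s_1}\cdots\tau_{s_b}\tau_{c_U}^{-1}\in\G$ is pseudo-Anosov \cite{Pen}.

Suppose that $c$ busts a tangle $W$ and that $z$ crosses $c$. By Lemma \ref{annulus}, for all large $j$ we have $d_c(\tau_c^jz,u)>C$ for every $u\in\D(W)$. Since $d(\tau_c^jz,c)=d(z,c)$, property (P1) shows that for all large $j$,
\begin{equation}\label{push}
\tau_c^jz\ \text{ busts }W
\qquad\text{and}\qquad
d\bigl(\tau_c^jz,\D(W)\bigr)\ge d(z,c)-1 .
\end{equation}

We first find one null curve $c$ that busts both $U$ and $V_0$. By \eqref{push}, some null curve $c'=\tau_{c_U}^j\theta^i(c_U)$ has $d(c',\D(U))\ge3$. If $c'$ busts $V_0$, take $c=c'$. If not, there is $v\in\D(V_0)$ with $d(v,c')\le1$. Then $v$ is null, busts $U$ and crosses $c_0$. Take $c=\tau_v^j(c_0)$ with $j$ large. This curve is null, and it busts $U$ by \eqref{push}. It busts $V_0$ because $\tau_v$ preserves $\D(V_0)$.

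Next we show that $d(z,hz)\ge\Lambda$ whenever $d(e,z)$ is large enough. Let $\delta$ be such that geodesic triangles are $\delta$-thin. By Bowditch's acylindricity theorem \cite{Bow}, there are integers $\rho,\nu$ such that, for any two vertices at distance at least $\rho$, at most $\nu$ mapping classes move each of them by at most $\delta$. Suppose that $d(e,z)\ge\rho+\nu\Lambda$ and $d(z,hz)<\Lambda$. Let $u$ be the vertex at distance $\rho$ from $e$ on a geodesic from $e$ to $z$. For $0\le j\le\nu$, we have $h^je=e$ and $d(z,h^jz)\le\nu\Lambda$. So the Gromov product of $z$ and $h^jz$ at $e$ is at least $\rho$, and $d(u,h^ju)\le\delta$. Since $h$ has infinite order, this contradicts the choice of $\nu$.

Finally let $f=\tau_c^j\theta^i$, choosing first $i$ and then $j$ large. The first inequality follows from \eqref{push}. The second holds because $d(e,fx)\ge d(c,\theta^ix)-d(c,e)$.
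\end{proof}

In the next two lemmas, $c_1,\dots,c_r$ are curves, $r\ge3$, such that
\begin{equation}\label{chain}
d(c_1,\D(U))\ge3,\qquad d(c_r,\D(V))\ge3,\qquad c_i\text{ crosses }c_{i+1}\quad(1\le i<r).
\end{equation}
Write $E(k)=H_U\cup(F\times[0,r+1])\cup H_V$, and place $c_i$ in the level $F\times\{i\}$. Let $L=k\cup c_1\cup\dots\cup c_r$, and let $M$ be its exterior. For
\[
g=\tau_{c_1}^{n_1}\cdots\tau_{c_r}^{n_r},
\]
the knot $U\cup gV$ is obtained from $k$ by $\pm1/n_i$ surgery on the $c_i$, the sign depending only on conventions.

\begin{lem}\label{hyp}
The link $L$ is hyperbolic.
\end{lem}

\begin{proof}
Put $R_i=M\cap(F\times\{i\})$ and $R=\bigcup R_i$. No component of $R$ is a disk or an annulus. The surface $R$ cuts $M$ into pieces: a copy of $H_U$, copies of $F\times I$, and a copy of $H_V$. Each piece is a handlebody whose boundary is made of components of $R$ and annuli in $\partial M$. Since $c_1$ busts $U$ and $c_r$ busts $V$, the surface $R$ is incompressible. Hence $M$ is irreducible.

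We begin by describing an incompressible annulus $A$ properly embedded in a piece, with $\partial A\subset R$. In a product piece, $A$ is isotopic to a vertical annulus or is parallel into $F\times\partial I$ \cite{Wal}. In $H_U$ there are two cases, and $H_V$ is treated in the same way.

\medskip
{\bf Case 1.} {\it Some component of $\partial A$ is not peripheral in $F$.} This component misses $c_1$, so it busts $U$ by \eqref{chain}. Choose a disk $D$ with boundary in $\D(U)$ that meets $A$ minimally. The intersection is nonempty and consists of spanning arcs of $A$. An arc outermost in $D$ gives a boundary compression of $A$ along $F$. The result is a disk whose boundary lies in $F$ and can be moved off $\partial A$. This boundary cannot belong to $\D(U)$, so it bounds a disk in $F$. By irreducibility, $A$ is parallel to an annulus in $F$.

\medskip
{\bf Case 2.} {\it Both components of $\partial A$ are peripheral in $F$.} The disks bounded by $s_1,\dots,s_b$ cut $H_U$ into a ball and $b$ solid tori. We can move $\partial A$ close to $\partial F$ and then move $A$ off these disks. Now $A$ lies in one of the solid tori and has longitudinal boundary. So it is parallel to each of the two annuli into which $\partial A$ divides the boundary torus. One of them misses the cutting disk, and therefore $A$ is boundary parallel in $H_U$.

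\medskip
Let $T\subset M$ be an incompressible torus, isotoped to meet $R$ minimally. It cannot lie in a handlebody, so $R$ cuts it into incompressible annuli. By minimality, none of these is parallel into $R$.

Suppose that some loop $z$ of $T\cap R$ is not peripheral in $F$. Following the annuli around $T$, we see that every loop of $T\cap R$ is isotopic to $z$ in $F$. Let $i$ be least such that $T$ meets $R_i$. An annulus of $T$ on the $U$ side of $R_i$ is parallel to an annulus in $F\times\{i\}$. The latter is not contained in $R_i$, so it contains $c_i$. Thus $z=c_i$. If $i<r$, then $c_{i+1}$ crosses $z$, and $T$ misses $R_{i+1}$. Hence none of the annuli of $T$ is vertical.

A vertical annulus over a peripheral loop is boundary parallel. So in all cases, every annulus of $T$ is parallel to an annulus $A'$ in the boundary of its piece. Since $A'\not\subset R$ and $R$ has no annular components, $A'$ consists of one annulus of $\partial M$ and two collars in $R$. A loop of $T\cap R$ cuts off only one collar of $\partial R$, so the collars arising from its two sides coincide. It follows that $T$ is homotopic into $\partial M$, and hence is boundary parallel \cite{Wal}.

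Thus $M$ is irreducible and atoroidal. It has at least four boundary tori, so a Seifert fibration would provide an essential vertical torus. Therefore $M$ is hyperbolic \cite{Th2}.
\end{proof}

\begin{lem}\label{dist}
If all $|n_i|$ are sufficiently large, then
\[
d\bigl(\D(U),g\D(V)\bigr)\ge\max_{1\le i<r}d(c_i,c_{i+1})-2 .
\]
\end{lem}

\begin{proof}
Take any $c_0\in\D(U)$ and $c_{r+1}\in\D(V)$. Put $g_0=1$ and $g_i=\tau_{c_1}^{n_1}\cdots\tau_{c_i}^{n_i}$. Let $u_0=c_0$, and let $u_i=g_{i-1}c_i$ for $1\le i\le r+1$. For $1\le i\le r$, the map $g_{i-1}^{-1}$ carries $(u_{i-1},u_i,u_{i+1})$ to $(c_{i-1},c_i,\tau_{c_i}^{n_i}c_{i+1})$. So when the $|n_i|$ are large,
\[
d_{u_i}(u_{i-1},u_{i+1})>3C\qquad(1\le i\le r).
\]
By Lemma \ref{annulus}, how large they must be does not depend on $c_0$ or $c_{r+1}$.

We claim that $u_0$ crosses $u_i$ and $d_{u_i}(u_0,u_{i-1})\le C$ for $1\le i\le r$. This is clear for $i=1$. If it holds for some $i<r$, then $d_{u_i}(u_0,u_{i+1})>2C$, and (P1) and (P2) give it for $i+1$. Symmetrically, $u_{r+1}$ crosses $u_i$ and $d_{u_i}(u_{r+1},u_{i+1})\le C$. Hence $d_{u_i}(u_0,u_{r+1})>C$. By (P1), a geodesic from $u_0$ to $u_{r+1}=gc_{r+1}$ passes within distance $1$ of every $u_i$. Since $d(u_i,u_{i+1})=d(c_i,c_{i+1})$, the lemma follows.
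\end{proof}

We can now construct $\tilde k$. First choose two crossing curves $x,y\in\D(U)$. If $b\ge4$, take them in $Q$. If $b=3$, then $s_2$ and $s_3$ cut off a four-holed sphere from $F$. In it we take two distinct curves, each of which cobounds a pair of pants with $s_2$ and $s_3$. In both cases $x$ and $y$ miss $s_2$, so $d(x,y)=2$.

Second, let $f\in\G$ be given by Lemma \ref{far} for this $x$ and for $\Lambda=N+2b+7$.

Third, choose an integer $q>N$. The proof of (v) will impose one more lower bound on $q$, depending only on the choices made so far. Let $w$ be a nontrivial element of the $q$th term of the lower central series of the free group of rank two. As $q\ge2$, it lies in the commutator subgroup and is not conjugate to a power of a generator. After replacing $w$ by a power, we may assume that its reduced form has $\ell>N$ syllables. Let $a_1,\dots,a_\ell\ne0$ be their exponents.

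Finally, for a large integer $n$, put
\[
\psi=f\,w(\tau_x^n,\tau_y^n)\,f^{-1},\qquad g=[\psi,h],\qquad \tilde k=k_\psi=U\cup gV .
\]
Then $g=\tau_{c_1}^{na_1}\cdots\tau_{c_r}^{na_r}$ with $r=2\ell$. Here $c_1,\dots,c_\ell$ alternate between $fx$ and $fy$, while $c_{r+1-i}=hc_i$ and $a_{r+1-i}=-a_i$ for $i\le\ell$. All the $c_i$ are null, and they do not depend on $n$. By the choice of $f$,
\begin{gather*}
d(c_1,\D(U))\ge\Lambda-2,\qquad d(c_r,\D(V))=d(c_1,\D(V_0))\ge\Lambda-2,\\
d(c_\ell,c_{\ell+1})\ge\Lambda-4 .
\end{gather*}
In particular, \eqref{chain} holds.

By Lemma \ref{hyp} and the hyperbolic surgery theorem \cite{Th1}, $\tilde k$ is hyperbolic for large $n$. By Lemma \ref{dist}, its bridge sphere $S$ then has distance at least $\Lambda-6>N+2b$. Tomova \cite[Theorem 10.3]{Tom} proved that a $b$-bridge sphere of distance greater than $2b$ realizes the bridge number (see also \cite{BCJTT}). Hence $\bridge(\tilde k)=b$.

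For statement (i) we use the construction of degree-one maps by null-homotopic surgery \cite{BW}. The exterior $E(\tilde k)$ is the union of $M$ and $r$ solid tori. Since $c_i$ is null, every loop on the boundary of a neighborhood of $c_i$ is null-homotopic in $E(k)$. So the inclusion $M\to E(k)$ extends over meridian disks of these solid tori. It extends over the remaining balls because $\pi_2E(k)=0$. The resulting map $E(\tilde k)\to E(k)$ is the identity on the boundary, so it has degree one and induces an epimorphism $\phi$. A component of $\partial F$ is a meridian of both knots. The longitude of $\tilde k$ is null-homologous in $E(\tilde k)$, hence in $E(k)$, and so is the longitude of $k$.

To prove (ii), note that the map is also the identity on $F\times\{0\}$. Thus $\phi$ is the natural projection
\[
\pi\tilde k=\Pi/K_U\,g(K_V)\longrightarrow\Pi/K=\pi k .
\]
The subgroup $\I$ is normal in $\G$, so Lemma \ref{comm} shows that it contains $\psi$, and then that it contains $g$. Therefore $g$ preserves every normal subgroup of $\Pi/K'$. In particular $g(K_V)K'=K_VK'$, and so $K=K_U\,g(K_V)K'$. This says that $\ker\phi=K/K_U\,g(K_V)$ is perfect. A perfect subgroup lies in every term of the derived series. Hence $\phi$ induces a meridian-preserving isomorphism $\pi\tilde k/(\pi\tilde k)''\to\pi k/(\pi k)''$, and with it an isomorphism of Alexander invariants.

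The distance in (iii) has already been estimated. A hyperbolic manifold with $r+1$ cusps has volume at least $(r+1)v_3$, where $v_3>1$ is the volume of the regular ideal tetrahedron \cite{Adams}. So $M$ has volume greater than $N$. The volume of $\tilde k$ tends to that of $M$ as $n\to\infty$ \cite{Th1}, and (iii) follows.

Statement (iv) and the first half of (v) are contained in Lemma \ref{h}, since $\psi$ is pure.

For the second half of (v) we use the following theorem of Cochran, Friedl and Teichner \cite[Theorem 1.5]{CFT}. Let an embedded disk meet a slice knot transversely, and only inside certain disjoint subdisks. Suppose that the boundaries of the subdisks bound immersed disks in the complement of a slice disk, in general position, with $\kappa$ intersections and self-intersections in all. Let $J$ be a string link, with one component for each subdisk, whose Milnor invariants of length at most $2\kappa$ vanish. Tie the bundles of strands through the subdisks into $J$, with zero framing. Then the resulting knot is topologically slice.

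Assume $b\ge4$. Let $\Delta\subset S$ be the disk bounded by $s_b$ that contains $Q$, with the subdisks bounded by $s_1,\dots,s_{b-1}$. The mapping class group of $Q$ relative to its boundary is the group $P_{b-1}\times\mathbb Z^{b-1}$ of framed pure braids. Since $x,y\subset Q$, the element $w(\tau_x^n,\tau_y^n)$ is a zero-framed braid in the $q$th lower central subgroup of $P_{b-1}$. The longitudes of such a braid lie in the $q$th lower central subgroup of the free group, so its Milnor invariants of length at most $q$ vanish.

Place $f(\Delta)$ and $hf(\Delta)$ in two successive levels. Regluing by $g=\psi\cdot h\psi^{-1}h^{-1}$ ties a braid of the kind just described into $k$ along each of these disks. Join the two disks by a band that misses $k$ and their interiors. This gives a single disk with $2b-2$ subdisks, along which $\tilde k$ is obtained from $k$ by tying in the string link $J$ formed by the two braids side by side.

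Now form the slice knot $k\,\sharp\,{-k}$, where $-k$ is the reversed mirror image, added in a small ball away from the disk. The boundaries of the subdisks are the null curves $f(s_i)$ and $hf(s_i)$, $i<b$. They remain null-homotopic in $E(k\,\sharp\,{-k})$, so they bound immersed disks in the complement of a slice disk. The resulting number $\kappa$ is independent of $w$ and $n$, and we require $q\ge2\kappa$. The quoted theorem shows that $\tilde k\,\sharp\,{-k}$ is topologically slice, which proves (v).

Lastly, every Dehn twist on $S$ is induced by a pure braid on $2b$ strands. So $\tilde k$ is obtained from $k$ by inserting a braid that lies in the $q$th lower central subgroup of $P_{2b}$. By Stanford's theorem \cite{Sta}, this changes no finite type invariant of order less than $q$. Since $q>N$, statement (vi) holds, and the proof of Theorem \ref{main} is complete. \qed

\begin{proof}[Proof of Corollary \ref{sharp}]
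Existence is given by Theorem \ref{main}. Conversely, only finitely many knots of bridge number at most $2$ have a given determinant. So a family with fixed Alexander invariant and unbounded volume requires $b\ge3$. If $\tilde k\succeq_1k$ has bridge number $b$, then $\pi\tilde k$, and hence $\pi k$, is generated by $b$ meridians. Under either hypothesis, these two facts give $b\ge\max\{3,\bridge(k)\}$.

The meridional rank, bridge number and braid index of a torus knot are equal \cite{RZ}. So all the knots in the last assertion satisfy the hypothesis, and none of them falls under case (v) of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alex}]
Fujii \cite{Fuj} realized every Alexander polynomial by a $3$-bridge knot $k$. Apply Theorem \ref{main} to $k$ with $b=3$.
\end{proof}

\end{document}
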